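\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{\!\!}[section]
\newtheorem{rems}[ttt]{Remarks}
\newtheorem{ex}[ttt]{Example}
\theoremstyle{plain}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{theo}[ttt]{Theorem}
\newtheorem{coro}[ttt]{Corollary}

\newcommand{\calA}{\mathscr{A}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\calW}{\mathscr{W}}
\newcommand{\calX}{\mathscr{X}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\HC}{HC}
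\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{#1 step.} #2\par\nopagebreak\noindent\ignorespaces}

\title{Cubic surfaces violating the Hasse principle\\ are Zariski dense for every Galois action\\ with a Brauer class of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a global field and an action of its absolute Galois group on the 27 lines. We show that cubic surfaces with this action and a Brauer-Manin obstruction to the Hasse principle exist if and only if the action yields a Brauer class of order three. They are then Zariski dense in the moduli scheme. More precisely, we determine their closure in the local topologies, at any finite set of places.
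\end{abstract}

\section{Introduction}

\begin{ttt}
That a non-singular cubic surface may violate the Hasse principle was discovered by Swinnerton-Dyer~\cite{SD62}. Further examples were found in \cite{Mo,CG,CTKS,We}, among other works. Elsenhans and Jahnel~\cite{EJ} proved that, over any number field $K$, the counterexamples are Zariski dense in the moduli scheme. The analogue for del Pezzo surfaces of degree four is due to Jahnel and Schindler~\cite{JS}.

The surfaces in \cite{EJ} have equations $T_0T_1T_2=\N_{L/K}(aT_0+bT_1+cT_2+dT_3)$, with $L/K$ cyclic of degree three, and the obstruction is produced at a prime that ramifies in $L$. Thus, the Galois action on the lines is of a special kind. Nine lines are defined over $L$, and the field of definition of the other eighteen is not under control.
\end{ttt}

\begin{ttt}
Let $K$ be a global field of any characteristic, $\Gamma_K$ its absolute Galois group, and $\Lambda\cong\bbZ^7$ the Picard lattice of a cubic surface. To prescribe the Galois action on the lines means to fix a continuous homomorphism
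\[\rho\colon\Gamma_K\longrightarrow W(E_6)\subset\mathrm{Aut}(\Lambda).\]
The cubic surfaces with this action are the $K$-rational points of a twist $\calM_\rho$ of the moduli scheme of marked cubic surfaces~\cite{EJ3}. Let $\HC_\rho\subset\calM_\rho(K)$ consist of those that have points everywhere locally, but an empty Brauer-Manin set. Two questions arise.

\smallskip\noindent
i) For which $\rho$ is $\HC_\rho$ non-empty, and for which is it Zariski dense?

\smallskip\noindent
ii) Which tuples of cubic surfaces over finitely many completions of $K$ can be approximated by members of $\HC_\rho$?
\end{ttt}

\begin{ttt}
We answer both. For $\alpha\in H^1(K,\Lambda)$ and a place $v$, denote by $\Ad_v(\alpha)$ the set of all $X\in\calM_\rho(K_v)$ such that $X(K_v)\neq\emptyset$ and the Brauer class defined by $\alpha$ is constant on $X(K_v)$. Our main result, Theorem~\ref{main}, states that, for every $\rho$ and every finite set $\Sigma$ of places, the closure of $\HC_\rho$ in $\prod_{v\in\Sigma}\calM_\rho(K_v)$ is
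\[
\overline{\HC_\rho}\;=\bigcup_{\substack{\alpha\in H^1(K,\Lambda)\\ \text{of order }3}}\ \prod_{v\in\Sigma}\Ad_v(\alpha),
\]
and that each factor on the right is non-empty, open, and closed.

In particular, $\HC_\rho$ is Zariski dense, and not even thin, as soon as $3\mid\#H^1(K,\Lambda)$. This covers all 17 conjugacy classes of subgroups of $W(E_6)$ that lead to a Brauer class of order three~\cite{EJ2}, and every possible field of definition of the lines, even an everywhere unramified one. We also find the closure of the union of all these sets in the space of cubic forms (Corollary~\ref{free}).
\end{ttt}

\begin{rems}
i) The inclusion ``$\subseteq$'' rests on known results of Swinnerton-Dyer~\cite{SD93}, Colliot-Th\'el\`ene and Poonen~\cite{CTP}, and Rivera and Viray~\cite{RV}. Our contribution is the opposite inclusion and the non-emptiness of the factors.

\smallskip\noindent
ii) All our results are unconditional. Colliot-Th\'el\`ene and Sansuc~\cite{CTS} conjecture that the Brauer-Manin obstruction accounts for every failure of the Hasse principle on a cubic surface. We do not prove this. If it holds, the formula describes all counterexamples.
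\end{rems}

\begin{ttt}
The idea is to construct two surfaces that share a plane section. The first, $X$, has a rational point, and its Brauer class is non-constant at a certain place $v_0$. This allows us to find a plane section $C\subset X$ that has points everywhere locally but is obstructed by the class. Multiplication on the Jacobian of $C$ then yields a second cubic surface $X'\supset C$, with the same Galois action, whose Brauer class has the same restriction to $C$. We arrange that, on $X'$, the class is constant at every place. The obstruction therefore spreads from $C$ to the whole of $X'$.
\end{ttt}

\section{The Brauer class}

\begin{ttt}
Cubic surfaces are non-singular unless stated otherwise. We write $F^s$ for a separable closure of a field $F$ and $\Gamma_F:=\Gal(F^s/F)$. For a non-archimedean place $v$ of $K$, the residue field of $\calO_v$ is $k_v$, and $q_v:=\#k_v$.

Let $F$ be local or global, and $Y$ a smooth, geometrically integral $F$-variety without non-constant units over $F^s$. As $H^3(F,\Gm)=0$, there is a functorial exact sequence
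\begin{equation}\label{HS}
\Br F\longrightarrow\Br_1Y\longrightarrow H^1(F,\Pic Y_{F^s})\longrightarrow0 .
\end{equation}
For a cubic surface, $\Br_1Y=\Br Y$. For this and other generalities, see \cite{CTSk}. Over a local field, we use freely that the evaluation of a Brauer class is locally constant, that smooth morphisms induce open maps having local sections, and that non-empty open sets of points on a smooth irreducible variety are Zariski dense.
\end{ttt}

\begin{ttt}
Let $\Lambda$ have the orthogonal basis $e_0,\ldots,e_6$, with $e_0^2=1$ and $e_i^2=-1$ for $i>0$. Put $h:=3e_0-e_1-\cdots-e_6$ and $R:=h^\perp$. This is the root lattice $E_6$, with Weyl group $W$. A \emph{marking} of a cubic surface $X$ is an isometry $\Lambda\to\Pic X$ sending $h$ to the class of a plane section. Marked cubic surfaces have a fine moduli scheme $\calM\subset\mathbf A^4_\bbZ$, the space of six points in general position on $\Pb^2$. The group $W$ acts on $\calM$ and on the universal surface $\calX\to\calM$.

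Twists by $\rho\colon\Gamma_F\to W$ are indicated by a subscript. Thus $\calM_\rho(F)$ classifies cubic surfaces over $F$ with a Galois equivariant marking over $F^s$. The twists extend over $\calO_v$ whenever $\rho$ is unramified at $v$.
\end{ttt}

\begin{ttt}
Put $s_1:=e_0-e_1-e_2-e_3$ and $s_2:=e_0-e_4-e_5-e_6$. The sublattices
\[R_1:=\langle e_1-e_2,e_2-e_3\rangle,\qquad R_2:=\langle e_4-e_5,e_5-e_6\rangle,\qquad R_3:=\langle s_1,s_2\rangle\]
are mutually orthogonal and of type $A_2$. Their Weyl groups generate a subgroup $W_0\cong S_3^3$ of $W$. The vectors
\[y_1:=\tfrac13(e_2+e_3-2e_1),\qquad y_2:=\tfrac13(2e_4-e_5-e_6),\qquad y_3:=\tfrac13(s_1+2s_2)\]
are congruent to each other modulo $\Lambda+\bbQ h$. Each $y_i$ has three conjugates under $W_0$, and these are congruent modulo $R_i$. Hence the cocycle $\sigma\mapsto\sigma y_i-y_i$ takes values in $R_i$ and defines a class
\[\delta\in H^1(W_0,\Lambda)\]
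that is independent of $i$ and killed by $3$. Its restrictions and inflations are called $\delta$, too.

We call $g\in W_0$ \emph{critical} if all its three components are of order three. Then $1+g+g^2=0$ on $R$ and on $\Lambda/\bbZ h$. Both become free modules of rank three over the ring $\bbZ[\omega]$ of Eisenstein integers, with $\omega$ acting as $g$.

The next lemma is essentially contained in \cite{SD93,EJ2}. We include a proof, as we need this particular cocycle.
\end{ttt}

\begin{lem}\label{normal}
{\rm a)} Let $G\subset W$ be a subgroup and $\alpha\in H^1(G,\Lambda)$ be of order three. Then, after conjugation in $W$, one has $G\subset W_0$ and $\alpha=\delta$.

\smallskip\noindent
{\rm b)} For $G\subset W_0$, the following are equivalent: $\delta|_G\neq0$; the three projections of $G$ to $S_3$ are transitive; $G$ contains a critical element.
\end{lem}

\begin{proof}
a) As $H^1(G,\Lambda/R)=0$, the class $\alpha$ comes from a cocycle $(c_\sigma)$ with values in $R$. The maps $x\mapsto\sigma x-c_\sigma$ form a finite subgroup of the affine Weyl group $R\rtimes W$. It fixes a point, and therefore a vertex $y$ of an alcove \cite[V.3.3, VI.2]{Bo}. Thus $c_\sigma=\sigma y-y$. After conjugation and a change by a coboundary, $y$ is a vertex of the fundamental alcove for the simple roots $e_1-e_2,\ldots,e_5-e_6,s_1$.

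Clearly $y\neq0$. So $ny$ is a fundamental weight, for $n$ the coefficient of the corresponding simple root in the highest root
\[s_1+s_2=2s_1+(e_1-e_2)+2(e_2-e_3)+3(e_3-e_4)+2(e_4-e_5)+(e_5-e_6).\]
Since $\Lambda$ is unimodular, all weights lie in $\Lambda+\bbQ h$. Hence $n\alpha=0$, which forces $n=3$ and $y=y_3$. The stabilizer of this vertex is generated by the reflections in the walls through it, so its linear part is $W_0$.

\smallskip\noindent
b) If a projection is intransitive then $G$ fixes a conjugate of some $y_i$, and $\delta|_G=0$. If all are transitive then $G\cap A_3^3$ contains a critical element, since an $\mathbb F_3$-vector space is not a union of three hyperplanes. Finally, if $\delta$ vanished on $\langle g\rangle$ for a critical $g$, we would have $y_1\in\Lambda+\bbQ h$. This contradicts $y_1\cdot(e_1-e_4)=\frac23$.
\end{proof}

\begin{ttt}
Up to conjugation in $W_0$, a homomorphism $\rho\colon\Gamma_K\to W_0$ is a triple of \'etale cubic algebras $L_1,L_2,L_3$. One has $\delta\neq0$ if and only if all three are fields. We call a place $v$ \emph{critical} if $\delta$ remains non-zero over $K_v$. Archimedean places are never critical. An unramified place is critical if and only if its Frobenius element is. If $\delta\neq0$, there are infinitely many critical places, by the Chebotarev density theorem.
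\end{ttt}

\begin{ttt}\label{perazzo}
The nine line classes $l_{ij}:=e_0-e_i-e_{3+j}$, $1\le i,j\le3$, are orthogonal to $R_3$. They are permuted by $W_0$ and generate a lattice $\Lambda'\supset R_1$. For each $\pi\in S_3$, one has $\sum_il_{i\pi(i)}=h$. This gives six tritangent planes, forming a pair of Steiner trihedra. Consider the Perazzo cubic fourfold
\[\overline V\colon\quad\prod_{\pi\text{ even}}T_\pi=\prod_{\pi\text{ odd}}T_\pi\]
in $\Pb^5$, on which $W_0$ acts by permuting the coordinates accordingly. It is singular exactly where two even and two odd coordinates vanish. Let $V$ be its non-singular locus.

The variety $V$ has no non-constant units. It is the union of a torus and nine divisors $D_{ij}$, where $D_{ij}$ is given by $T_\pi=T_{\pi'}=0$ for the two permutations sending $i$ to $j$. Hence its geometric Picard group is generated by the $D_{ij}$, subject to the equality of the six sums $\sum_iD_{i\pi(i)}$. So $D_{ij}\mapsto l_{ij}$ identifies it with $\Lambda'$. For $F$ a local field and $\rho\colon\Gamma_F\to W_0$, fix a class $\calA_V\in\Br_1V_\rho$ lifting the cocycle $\sigma\mapsto\sigma y_1-y_1\in\Lambda'$.

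Let $X\in\calM_\rho(F)$, and let $P\in X(F)$ lie on none of the nine lines. Choose linear forms $t_\pi$ that define the six planes and all take the same value at $P$. They give an $F$-morphism
\[f_P:=(t_\pi)_\pi\colon X\longrightarrow V_\rho .\]
Indeed, the two triple products have the same divisor on $X$ and agree at $P$. A point mapping to $\overline V\setminus V$ would lie on four lines, which is impossible at a non-singular point of a cubic surface. As $f_P^*D_{ij}=l_{ij}$, the class $f_P^*\calA_V$ lifts $\delta$.
\end{ttt}

\begin{ttt}
Still over a local field $F$, let $\calA\in\Br X$ be any lift of $\delta$. For $P,Q\in X(F)$, put
\[\langle P,Q\rangle:=\inv\calA(Q)-\inv\calA(P).\]
This does not depend on the lift. We call $X$ \emph{admissible} if $X(F)\ne\emptyset$ and $\langle\cdot,\cdot\rangle$ vanishes identically. For $F=K_v$, this means $X\in\Ad_v(\delta)$. At a non-critical place, the condition is just $X(K_v)\neq\emptyset$.
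\end{ttt}

\begin{lem}\label{clopen}
The function $(X,P,Q)\mapsto\langle P,Q\rangle$ is locally constant. The admissible surfaces form an open and closed subset of $\calM_\rho(F)$.
\end{lem}

\begin{proof}
The map $\calX_\rho(F)\to\calM_\rho(F)$ is open and proper, so its image is open and closed. Near a surface in the image, choose a continuous section $X\mapsto P_X$ avoiding the nine lines. The function $(X,Q)\mapsto\inv\calA_V(f_{P_X}(Q))$ is then locally constant. This is the first assertion. By openness and properness, the set of its values on $X(F)$ is locally constant in $X$, which gives the second.
\end{proof}

\begin{lem}[Good reduction]\label{good}
Let $\rho\colon\Gamma_K\to W_0$ be unramified at the non-archimedean place $v$.

\smallskip\noindent
{\rm a)} Suppose that $v$ is critical. Let $F'/K_v$ be the unramified cubic extension and $X\in\calM_\rho(K_v)$. Then the three planes of one trihedron are $K_v$-rational, while those of the other are permuted cyclically. If two of the former are given by linear forms $T_0$ and $T_2$, then the cyclic algebra $(F'/K_v,T_0/T_2)$ lifts $\pm\delta$.

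\smallskip\noindent
{\rm b)} Every $X\in\calM_\rho(\calO_v)$ is admissible.
\end{lem}

\begin{proof}
a) The Frobenius element $g$ acts on the planes by $\pi\mapsto c_2\pi c_1^{-1}$, for $3$-cycles $c_1,c_2$. This shows the first claim. The divisor of $T_0/T_2$ is the norm of a difference $l_{i1}-l_{i'1}$ of two lines. So the algebra is unramified and corresponds, up to sign, to the class of a root of $R_1$ in $H^1(\langle g\rangle,\Lambda)=R/(g-1)\Lambda$, cf.~\cite[\S31]{Ma}. The class $\delta$ is given by the root $gy_1-y_1$. Up to sign, all roots of $R_1$ are congruent modulo $(g-1)R_1$.

\smallskip\noindent
b) The Chevalley-Warning theorem and Hensel's lemma give $X(K_v)\neq\emptyset$. We may assume that $v$ is critical. Work on the smooth model, with $T_0$ and $T_2$ primitive. For a point $Q$ off the nine lines, in primitive coordinates, $v(T_0(Q))$ is the intersection number of $Q$ with a sum of three conjugate lines. It is thus divisible by three, and so is $v(T_2(Q))$. Now apply a).
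\end{proof}

\section{Cubic surfaces with a common plane section}

\begin{ttt}\label{torelli}
We recall the classical description of a del Pezzo surface by its periods \cite{Me,Lo}. Over an algebraically closed field, let $C$ be an integral curve of arithmetic genus one that is non-singular or nodal. A \emph{period} is a homomorphism $\varphi\colon\Lambda\to\Pic C$ such that $\deg\varphi(\lambda)=\lambda\cdot h$. It is \emph{regular} if it kills no root.

Embed $C$ into $\Pb^2$ by $\varphi(e_0)$. Blow up, successively on the strict transforms of $C$, the six non-singular points of classes $\varphi(e_1),\ldots,\varphi(e_6)$. The result is a weak del Pezzo surface $Y(C,\varphi)$ with Picard group $\Lambda$. It contains $C$ as an anticanonical curve, and the restriction map is $\varphi$. The following facts hold in every characteristic, cf.~\cite{De}.

\smallskip\noindent
a) A root $r$ is killed by $\varphi$ if and only if $r$ or $-r$ is effective. Indeed, an effective root is disjoint from $C$. Conversely, if $\varphi(r)=0$ and $h^0(r)=0$ then $h^1(r)=0$ by Riemann-Roch, so that $H^1(\calO_C)$ injects into $H^2(r-h)=H^0(-r)^\vee$.

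Hence the $(-2)$-curves form a basis of the system of roots killed by $\varphi$. The anticanonical map contracts exactly these curves. Its image is a cubic surface with rational double points of the corresponding type. In particular, $Y(C,\varphi)$ is a marked cubic surface if and only if $\varphi$ is regular.

\smallskip\noindent
b) Every marked cubic surface having $C$ as a plane section is $Y(C,\varphi)$, for $\varphi$ the restriction map. To see this, blow down $e_1,\ldots,e_6$.

\smallskip\noindent
c) For a line class $l$, one has $h^0(l)=1$, and the effective divisor of class $l$ meets $C$ only in the point of class $\varphi(l)$. Further, $h^0(h)=4$, and the higher cohomology of $l$ and $h$ vanishes. This follows from Riemann-Roch and restriction to $C$. Thus the surfaces, these divisors, and the anticanonical maps may all be formed in families.
\end{ttt}

\begin{ttt}
Let $\calP\to\calM$ be the $\Pb^3$-bundle of pairs $(X,C)$, for $C$ a plane section of $X$. Let $\calN\subset\calP$ be the open subscheme where $C$ is geometrically integral and at worst nodal.

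Write $\tau\colon\Lambda\to R_3$ for three times the orthogonal projection to $R_3\otimes\bbQ$. For an integer $m\geq0$, put
\[\nu_m:=\mathrm{id}+m\tau\colon\Lambda\longrightarrow\Lambda .\]
This map is injective, commutes with $W_0$, and preserves degrees. It is the identity on $R_1$ and $R_2$, and multiplication by $1+3m$ on $R_3$.

Let $\calN^{(m)}\subset\calN$ be the open subscheme of pairs $(X,C)$ whose period $\varphi$ is such that $\varphi\nu_m$ is regular, too. For these, define
\[X^{(m)}_C:=Y(C,\varphi\nu_m).\]
This is a morphism $\calN^{(m)}\to\calM$ over $\bbZ$. By \ref{torelli}.b), it is $W_0$-equivariant. It may therefore be twisted by any $\rho$ with values in $W_0$. By construction, $C$ is a plane section of $X_C^{(m)}$ as well.
\end{ttt}

\begin{lem}\label{transfer}
Let $\rho\colon\Gamma_K\to W_0$ and $(X,C)\in\calN_\rho^{(m)}(K)$, with $C$ non-singular. Then there are lifts $\calA\in\Br X$ and $\calA'\in\Br X_C^{(m)}$ of $\delta$ such that $\calA|_C=\calA'|_C$.
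\end{lem}

\begin{proof}
For arbitrary lifts, the images of the two restrictions in $H^1(K,\Pic C_{K^s})$ are $\varphi_*\delta$ and $(\varphi\nu_m)_*\delta$. They agree, as $\delta$ is given by a cocycle with values in $R_1$. By (\ref{HS}), it remains to change $\calA'$ by a constant.
\end{proof}

\begin{ttt}\label{abvar}
Let $C$ be a non-singular curve of genus one over a field $F$, with Jacobian $E$, and let $\rho\colon\Gamma_F\to W_0$. Denote by $J$ the twist of the abelian variety $\Hom(\Lambda,E)$, so that $J(F)=\Hom_{\Gamma_F}(\Lambda,E(F^s))$. If $\varphi$ is an equivariant period then the others are $\varphi+\psi$, for $\psi\in J(F)$. On the open subset of $J$ where $\varphi+\psi$ is regular, $\psi\mapsto(Y(C,\varphi+\psi),C)$ is an $F$-morphism to $\calN_\rho$.

When $C=E$, we take $\lambda\mapsto(\lambda\cdot h)[0]$ as the origin and identify the equivariant periods with $J(F)$.
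\end{ttt}

\begin{lem}\label{linear}
Let $\varphi$ be a period, not necessarily regular, such that the nine points $\varphi(l_{ij})\in C$ are distinct, and let $P\in C$ be a further point. Let $t_\pi$ be anticanonical sections on $Y(C,\varphi)$ with divisors $\sum_il_{i\pi(i)}$, all taking the same value at $P$.

Then $f_P=(t_\pi)_\pi$ identifies the anticanonical model with $\Pi_\varphi\cap\overline V$, for a three-dimensional linear subspace $\Pi_\varphi\subset\Pb^5$. No two of the $t_\pi$ are proportional.
\end{lem}

\begin{proof}
The $t_\pi$ cut distinct divisors on $C$. Hence $\prod_{\rm even}t_\pi-\prod_{\rm odd}t_\pi$ is a non-zero cubic form. It vanishes on the model and is therefore its equation. As the model is not a cone, the $t_\pi$ span the space of all linear forms.
\end{proof}

\section{Two degenerations over local fields}

\begin{ttt}
Both propositions of this section concern surfaces close to one with a singular point of type $A_2$. If the singularity belongs to $R_3$, the Brauer class is constant. If it belongs to a sublattice lying diagonally to $R_1,R_2,R_3$, it is not. The second phenomenon is the one that has to be avoided at the inert primes in \cite{EJ}. For us, it is the source of the obstruction.
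\end{ttt}

\begin{prop}[Constant evaluation]\label{const}
Let $F$ be a local field, $\rho\colon\Gamma_F\to W_0$, and $m\ge0$. Then there is a pair $(X,C)\in\calN_\rho^{(m)}(F)$ such that $C$ is non-singular, $C(F)\neq\emptyset$, and $X_C^{(m)}$ is admissible. In particular, admissible surfaces exist.
\end{prop}

\begin{proof}
Let $C=E$ be any elliptic curve over $F$, and $F'$ the splitting field of $\rho$.

\step{First}{A singular surface.}
The periods that kill the primitive sublattice $R_3$ form an abelian subvariety of $J$, whose $F$-points are Zariski dense. Choose such an $F$-point $\varphi_0$ that kills no root outside $R_3$ and takes distinct values on the nine $l_{ij}$. Choose $P\in E(F)$ different from these nine points.

For $\varphi\in J(F)$ near $\varphi_0$, Lemma~\ref{linear} provides a subspace $\Pi_\varphi$ over $F'$. By \ref{torelli}.c), it depends continuously on $\varphi$. For regular $\varphi$, it is an $F$-rational subspace of $\Pb^5_\rho$, by \ref{perazzo}. The regular periods being dense, the same is true for $\varphi_0$. Thus $X_0:=\Pi_{\varphi_0}\cap\overline V_{\!\rho}$ is a cubic surface over $F$. It has exactly one singular point, which is of type $A_2$.

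On $Y(C,\varphi_0)$, the effective divisor of class $l_{ij}$ is a $(-1)$-curve plus a sum $D$ of $(-2)$-curves. As $l_{ij}\perp R_3$, we find $-1=(l_{ij}-D)^2=-1+D^2$, so $D=0$. Thus the nine lines avoid the singular point. As in \ref{perazzo}, it follows that $X_0\subset V_\rho$.

\step{Second}{The class $\calA_V$ is constant on $X_0(F)$.}
The singular point is defined over $F'$ and Galois invariant, hence $F$-rational. Its blow-up $\widetilde X_0$ is smooth and projective. Projection from the double point shows that $\widetilde X_0$ is $F$-rational, so $\Br\widetilde X_0=\Br F$. Moreover, $\widetilde X_0(F)\to X_0(F)$ is onto, since the two exceptional curves meet in an $F$-rational point. The claim follows.

\step{Third}{Perturbation.}
The points of $V_\rho(F)$ at which $\calA_V$ takes this constant value form an open subset of $\overline V_{\!\rho}(F)$. Its complement is compact and disjoint from $\Pi_{\varphi_0}$, and hence from $\Pi_\varphi$ for $\varphi$ close to $\varphi_0$. Consequently, every regular $\varphi\in J(F)$ sufficiently close to $\varphi_0$ defines an admissible surface.

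The periods $\varphi$ such that $\varphi$ and $\varphi\nu_m$ are both regular are dense in $J(F)$. When $\varphi$ tends to $\varphi_0$, then $\varphi\nu_m$ tends to $\varphi_0\nu_m=\varphi_0$. This completes the proof.
\end{proof}

\begin{prop}[Non-constant evaluation]\label{nonconst}
Let $\rho\colon\Gamma_K\to W_0$ and $m\geq1$. Then, for all but finitely many critical places $v$, there is a pair $(X,C)\in\calN_\rho^{(m)}(K_v)$ such that $C$ is non-singular, $C(K_v)\neq\emptyset$, and $X_C^{(m)}$ is admissible, while $X$ is not.
\end{prop}

\begin{proof}
Let $v$ be unramified and critical, with $q_v$ large. Denote by $g\in W_0$ the Frobenius element, by $\varpi$ a uniformizer, and by $\calO'$ the ring of integers of the unramified cubic extension of $K_v$.

\step{First}{A sublattice.}
Put $r:=e_3-e_4$ and $B:=\langle r,gr\rangle$. This is a root lattice of type $A_2$. The three components of $r$ in the spaces $R_i\otimes\bbQ$ have equal lengths. Hence the same is true for every element of $B\otimes\bbQ=\bbQ(\omega)r$. Every root either lies in some $R_i$ or has three components of equal lengths. As $1+3m>1$, none of the following vectors lies in $B\otimes\bbQ$:
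\begin{equation}\label{list}
\text{the roots outside }B,\qquad \nu_m(r')\ \text{ for }r'\text{ any root},\qquad l_{ij}-l_{i'j'}\ \text{ for }(i,j)\neq(i',j').
\end{equation}
All of them belong to $R$. So they have non-zero images in the maximal torsion-free quotient $\Lambda''$ of $\Lambda/(\bbZ h+B)$, which is a free $\bbZ[\omega]$-module of rank two.

\step{Second}{The period.}
Let $C=E$ be an elliptic curve over $K_v$ with good reduction $\overline E$. Let $A$ be the kernel of the trace $\overline E(\mathbb F_{q_v^3})\to\overline E(\mathbb F_{q_v})$. This is a $\bbZ[\omega]$-module, and $\#A$ tends to infinity with $q_v$, by Hasse's bound. The equivariant homomorphisms $\Lambda''\to\overline E(k_v^s)$ form the group $\Hom_{\bbZ[\omega]}(\Lambda'',A)\cong A^2$.

A non-zero $a\in\bbZ[\omega]$ kills at most $\N(a)^2$ elements of $A$. Hence a given non-zero vector of $\Lambda''$ is killed by only $O(\#A)$ of these homomorphisms. There are finitely many possibilities for $g$. Thus, for $q_v$ large, there is an equivariant period $\overline\varphi$ on $\overline E$ that kills $B$, but none of the vectors (\ref{list}).

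As $J$ has good reduction, the lifts of $\overline\varphi$ form a non-empty open subset of $J(K_v)$. Choose a regular lift $\varphi$, and let $(X,C)$ be the corresponding pair. Since $\overline\varphi\nu_m$ is regular, $X_C^{(m)}$ lies in $\calM_\rho(\calO_v)$. It is admissible by Lemma~\ref{good}.b).

\step{Third}{The reduction of $X$.}
Choose $P\in E(K_v)$ whose reduction differs from the nine points $\overline\varphi(l_{ij})$. Lemma~\ref{linear} applies to both fibres of $Y(E,\varphi)$ over $\calO'$. Hence $X=\Pi_\varphi\cap\overline V_{\!\rho}$, and the reduction of $\Pi_\varphi$ is $\Pi_{\overline\varphi}$. By Lemma~\ref{good}.a), we may write $\overline V_{\!\rho}$ in the form
\[T_0T_1T_2=\N(\ell),\qquad (T_0,T_1,T_2,\ell)\in\calO_v^3\oplus\calO' .\]
The lines in each of the planes $T_i=0$ form a $g$-orbit $\{l_{1\pi(1)},l_{2\pi(2)},l_{3\pi(3)}\}$. Such an orbit is orthogonal to $r$ if and only if $\pi(3)=1$. This happens for exactly one of the three planes, say $T_2=0$. So only three of the nine lines are orthogonal to $B$, and each of the other five planes contains a line that is not.

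On $Y(\overline E,\overline\varphi)$, the effective divisor in the class of such a line meets a $(-2)$-curve. The five corresponding sections therefore vanish at the unique singular point of the anticanonical model. In other words, $\Pi_{\overline\varphi}$ contains the point $(T_0,T_1,T_2,\ell)=(0,0,1,0)$.

\step{Fourth}{Evaluation.}
As $T_0$ and $T_1$ are not proportional on $\Pi_{\overline\varphi}$, the forms $T_0,T_1,T_2$ are linearly independent there. Thus we find integral vectors $u_0,u_1,u_2$ in $\Pi_\varphi$ that are dual to $T_0,T_1,T_2$ and satisfy $\ell(u_2)=\varpi c$, for some $c\in\calO'$. The point $Q:=u_2+\varpi u_0+\varpi^2xu_1$ lies on $X$ if and only if
\[x=\N\bigl(c+\ell(u_0)+\varpi x\,\ell(u_1)\bigr).\]
By Hensel's lemma, there is a solution $x\in\calO_v$. The function $T_0/T_2$ has the value $\varpi$ at $Q$ and the value $1$ at $P$. Lemma~\ref{good}.a) shows $\langle P,Q\rangle\neq0$.
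\end{proof}

\section{An auxiliary surface with a rational point}

\begin{ttt}\label{setting}
In this section, fix $\rho\colon\Gamma_K\to W_0$ such that $L_1,L_2,L_3$ are fields. Let $S_0$ be a non-empty finite set of places containing the archimedean ones, those at which $\rho$ ramifies, and those with $q_v\leq3$.
\end{ttt}

\begin{prop}\label{aux}
Let $S\supset S_0$ be finite and, for $v\in S$, let $\calU_v\subset\calX_\rho(K_v)$ be open and non-empty. Then there is a pointed surface $(X,P)\in\calX_\rho(K)$, lying in all the $\calU_v$, such that $X\in\calM_\rho(\calO_v)$ for every critical place $v\notin S$.
\end{prop}

\begin{proof}
We use the parametrization of pointed cubic surfaces by a torus, cf.~\cite{Lo}.

\step{First}{The torus.}
Let $C_0$ be the split nodal cubic over $\bbZ$, with non-singular locus $\Gm$. Put $\bbT_0:=\Hom(R,\Gm)$, and let $\bbT_0^\reg$ be the open subset where no root is killed. As $\Lambda=R\oplus\bbZ e_1$, every $t\in\bbT_0^\reg$ extends to a period $\varphi_t$ sending $e_1$ to the class of the point $1$. We obtain a morphism
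\[\Phi\colon\bbT_0^\reg\longrightarrow\calX,\qquad t\mapsto\bigl(Y(C_0,\varphi_t),\ \text{node of }C_0\bigr).\]
Two periods agreeing on $R$ differ by a translation of $C_0$, and the inversion of $C_0$ acts as $-1$ on $\Pic^0C_0$. Hence $\Phi$ is $W$-equivariant and invariant under $t\mapsto t^{-1}$. For any character $\varepsilon$ with values in $\{\pm1\}$, it induces $\Phi\colon\bbT_\varepsilon^\reg\to\calX_\rho$, where $\bbT_\varepsilon$ is the twist of $\bbT_0$ by $\rho\otimes\varepsilon$.

The pointed surfaces whose tangent plane section is geometrically integral and nodal form a Zariski open subset of $\calX_\rho$. It is non-empty, as it contains the image of $\Phi$. So each $\calU_v$ contains such a surface. Let $\varepsilon_v$ describe the Galois action on the two branches at the node. By \ref{torelli}.b), the period of the tangent plane section is a point of $\bbT_{\varepsilon_v}^\reg(K_v)$ that $\Phi$ maps into $\calU_v$.

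Take a place $w\notin S$ at which $\rho$ is trivial, and a non-trivial $\varepsilon_w$. Lemma~\ref{char} yields a global character $\varepsilon$ with all these local components that is unramified at the critical places outside $S$. Write $\bbT:=\bbT_\varepsilon$. Let $K'$ be the splitting field of $(\rho,\varepsilon)$, put $\bbS:=\Res_{K'/K}\bbT_{K'}$, and let $n\colon\bbS\to\bbT$ be the norm map. It is surjective, and its kernel is a torus. By the choice of $w$, Lemma~\ref{WA} applies. Thus there is $t_0\in\bbT^\reg(K)$ such that $\Phi(t_0)\in\calU_v$ for all $v\in S$.

\step{Second}{Local conditions.}
We have $\bbS\cong\Res_{K'/K}\Gm^6$. As $\bbT$ is anisotropic, $n$ factors through the quotient $\overline\bbS$ of $\bbS$ by the scalars. Geometrically, $\overline\bbS$ is the complement of the coordinate hyperplanes in a projective space $\Pb^N_K$, and $\Gal(K'/K)$ permutes these hyperplanes freely. Define open sets $\Omega_v\subset\Pb^N(K_v)$ as follows.

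\smallskip\noindent
$\bullet$ For $v\in S$, take all $b\in\overline\bbS(K_v)$ with $t_0n(b)\in\Phi^{-1}(\calU_v)$. This set contains $1$.

\noindent
$\bullet$ For non-critical $v\notin S$, take $\Pb^N(K_v)$.

\noindent
$\bullet$ For critical $v\notin S$, take all $b\in\overline\bbS(K_v)$ with $t_0n(b)\in\bbT^\reg(\calO_v)$.

\smallskip
The last set is non-empty, too. Indeed, $K'/K$ is unramified at such a place, and Frobenius acts on $R$ as $\pm g$, for $g$ critical. Hence $\bbT$ is anisotropic over $K_v$ and $t_0\in\bbT(K_v)=\bbT(\calO_v)$. By Lang's theorem and Hensel's lemma, $n$ maps $\bbS(\calO_v)$ onto $\bbT(\calO_v)$. It remains to see that $\bbT^\reg(k_v)\neq\emptyset$. One has $\bbT(k_v)=\Hom_{\bbZ[\omega]}(R,\mu)$, for $\mu$ cyclic of order $q_v^2\pm q_v+1\geq13$. Each root, being a shortest vector, belongs to a $\bbZ[\omega]$-basis of $R$. So it is killed by a fraction $1/\#\mu$ of the points. Up to units, there are only twelve roots.

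\step{Third}{Approximation.}
Let $Z\subset\Pb^N$ be the union of the pairwise intersections of the coordinate hyperplanes and of the closures of the loci where $t_0n(b)$ kills two linearly independent roots. It is defined over $K$ and of codimension two.

For almost all critical $v$, the set $\Omega_v$ contains every point $b$ whose reduction avoids that of $Z$. In fact, if the reduction of $b$ were on a coordinate hyperplane, it would be on its Frobenius conjugate, too. And if the reduction of $t_0n(b)$ killed a root $r$, it would kill $gr$, too. Lemma~\ref{sieve} now gives a $K$-rational point $b$ in all the $\Omega_v$. Put $(X,P):=\Phi(t_0n(b))$.
\end{proof}

\begin{lem}\label{char}
Let characters $\varepsilon_v\colon\Gamma_{K_v}\to\{\pm1\}$ be given for $v$ in a finite set $S'\supset S_0$. Then they extend to a character $\Gamma_K\to\{\pm1\}$ that is unramified at every critical place outside $S'$.
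\end{lem}

\begin{proof}
In characteristic two, $\varepsilon_v$ is given by an equation $x^2+x=d_v$. By strong approximation, there is $d\in K$ that is close to the $d_v$ and integral outside $S'$ and one further, non-critical place. Take the character given by $x^2+x=d$.

Otherwise, add the missing dyadic places to $S'$, with $\varepsilon_v=1$. Let $\varepsilon_v$ be given by $\sqrt{d_v}$. By Dirichlet's theorem for the field $L_1$, there is $d\in L_1^*$ such that $d/d_v$ is a square in $L_1\otimes K_v$ for $v\in S'$, and such that the divisor of $d$ away from $S'$ is a single prime of degree one over $K$. The place below this prime is not critical. As $[L_1:K]$ is odd, the character given by the square root of $\N_{L_1/K}(d)$ has the required properties.
\end{proof}

\begin{lem}\label{WA}
If the image of $(\rho,\varepsilon)$ contains $(1,-1)$, then $\bbT=\bbT_\varepsilon$ satisfies weak approximation.
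\end{lem}

\begin{proof}
For a finite set $S$, let $D$ be the quotient of $\prod_{v\in S}\bbT(K_v)$ by the closure of $\bbT(K)$. We show that $9D=2D=0$.

For $\lambda\in R$, one has $9\lambda=-\sum_y(3y\cdot\lambda)\,3y$, where $y$ runs over the nine conjugates of $y_1,y_2,y_3$. So multiplication by $9$ on $R$ factors through the permutation module on these nine vectors. On $\bbT$, it thus factors through a product of Weil restrictions of one-dimensional tori. That is a rational variety, whence $9D=0$.

Let $K'$ and $n\colon\bbS\to\bbT$ be as above, $G':=\Gal(K'/K)$, and $\bbT_1:=\ker n$. The torus $\bbS$ is rational and has trivial $H^1$ over every field. Therefore, $D$ is a quotient of the cokernel of
\[H^1(K,\bbT_1)\longrightarrow\bigoplus_vH^1(K_v,\bbT_1).\]
By Tate-Nakayama duality for the id\`ele class group \cite[Theorem~3.1.5]{NSW}, this cokernel embeds into the dual of $H^1(G',\widehat\bbT_1)$. As $\widehat\bbS$ is a free $\bbZ[G']$-module, the latter group is $H^2(G',\widehat\bbT)$. It is killed by $2$, because a central element of $G'$ acts on $\widehat\bbT$ as $-1$.
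\end{proof}

\section{The main result}

\begin{theo}\label{main}
Let $K$ be a global field, $\rho\colon\Gamma_K\to W(E_6)$ a continuous homomorphism, and $\Sigma$ a finite set of places of $K$.

\smallskip\noindent
{\rm a)} For every $\alpha\in H^1(K,\Lambda)$ of order three and every place $v$, the set $\Ad_v(\alpha)$ is non-empty, open, and closed in $\calM_\rho(K_v)$.

\smallskip\noindent
{\rm b)} The closure of $\HC_\rho$ in $\prod_{v\in\Sigma}\calM_\rho(K_v)$ is the union of the sets $\prod_{v\in\Sigma}\Ad_v(\alpha)$, for $\alpha$ running over the elements of order three in $H^1(K,\Lambda)$.
\end{theo}

\begin{proof}
Part a) follows from Lemmas~\ref{normal} and~\ref{clopen} and Proposition~\ref{const}.

Let $X\in\HC_\rho$. By \cite[Lemma~3.3]{RV}, which builds on \cite[Lemma~3.4]{CTP}, there is a single $3$-torsion class in $\Br X$ that obstructs the Hasse principle and is constant on $X(K_v)$ for every $v$. Its image $\alpha$ in the finite group $H^1(K,\Lambda)$ is of order three. In view of a), this proves one inclusion in b).

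For the other, we may assume by Lemma~\ref{normal} that $\alpha=\delta$ and that we are in the situation of \ref{setting}. Let non-empty open sets $U_v\subset\Ad_v(\delta)$ be given for $v\in\Sigma$, and put $U_v:=\Ad_v(\delta)$ for all other $v$. By a), we may enlarge $\Sigma$ so that $\Sigma\supset S_0$. We construct a member of $\HC_\rho$ lying in every $U_v$.

\step{First}{The integer $m$.}
For $v\in\Sigma$, choose $X_v\in U_v$ and a non-singular plane section $C_v$ with $C_v(K_v)\neq\emptyset$. This is possible, since the planes meeting $X_v$ transversally at some $K_v$-point form a non-empty open set. Let $\varphi_v$ be the period and $J_v$ the abelian variety of \ref{abvar}. Then
\[\varphi_v\nu_m=\varphi_v+m\cdot\varphi_v\tau,\qquad\varphi_v\tau\in J_v(K_v).\]
The group $\prod_{v\in\Sigma}J_v(K_v)$ is compact, so every neighbourhood of zero contains a positive multiple of $(\varphi_v\tau)_v$. We may thus fix $m\geq1$ such that, for all $v\in\Sigma$, the period $\varphi_v\nu_m$ is regular and defines a surface in $U_v$.

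\step{Second}{The local data.}
For this $m$, let $Z\subset\calP$ and $d$ be as in Lemma~\ref{geom}. Choose a critical place $v_0\notin\Sigma$ to which Proposition~\ref{nonconst} applies. Let $S$ consist of $\Sigma$, $v_0$, and all places with $q_v\leq d$.

For $v\in S$, let $\calW_v$ be the set of quadruples $(X,P,C,Q)$ such that

\smallskip\noindent
$\bullet$ $(X,C)\in\calN^{(m)}_\rho(K_v)$, the curve $C$ is non-singular, and $X_C^{(m)}\in U_v$,

\noindent
$\bullet$ $P\in X(K_v)$ and $Q\in C(K_v)$,

\noindent
$\bullet$ $\langle P,Q\rangle=0$ if $v\neq v_0$, while $\langle P,Q\rangle\neq0$ if $v=v_0$.

\smallskip\noindent
These sets are non-empty. For $v\neq v_0$, take $P=Q$ and use the first step or Proposition~\ref{const}. For $v_0$, use Proposition~\ref{nonconst}. By Lemma~\ref{clopen}, $\calW_v$ is open in the set of $K_v$-points of a variety that is smooth over $\calX_\rho$. Hence its image $\calU_v\subset\calX_\rho(K_v)$, under projection to $(X,P)$, is open.

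\step{Third}{The surface $X$.}
By Lemma~\ref{geom}.b), we may shrink $\calU_{v_0}$ so that $\dim Z_X\leq1$ for all surfaces occurring in it. Now let $(X,P)\in\calX_\rho(K)$ be given by Proposition~\ref{aux}. Then $X$ is admissible at every $v\notin S$. Indeed, either $v$ is not critical or Lemma~\ref{good}.b) applies.

\step{Fourth}{The plane section.}
In the space $\Pb^3_K$ of plane sections of $X$, define open sets $\Omega_v$ as follows.

\smallskip\noindent
$\bullet$ For $v\in S$, take the $C$ such that $(X,P,C,Q)\in\calW_v$ for some $Q$.

\noindent
$\bullet$ For $v\notin S$ with $X\in\calM_\rho(\calO_v)$, take the $C$ such that the reduction of $(X,C)$ is not in $Z$. Such sections exist, as a non-zero form of degree at most $d<q_v$ cannot vanish on the whole of $\Pb^3(k_v)$.

\noindent
$\bullet$ For the finitely many remaining places, none of which is critical, take the $C$ having a non-singular $K_v$-rational point.

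\smallskip\noindent
All the $\Omega_v$ are non-empty. Lemma~\ref{sieve}, applied to $Z_X$, yields a $K$-rational plane section $C$ lying in all of them. The conditions at $S$ show that $C$ is non-singular and $(X,C)\in\calN_\rho^{(m)}(K)$. Put
\[X':=X_C^{(m)}\in\calM_\rho(K).\]

\step{Fifth}{$C(K_v)\neq\emptyset$ and $X'\in U_v$, for every place $v$.}
For $v\in S$, this holds by construction. Let $v\notin S$. If $X\in\calM_\rho(\calO_v)$ then the reduction of $C$ is geometrically integral and at worst nodal. It has a non-singular $k_v$-point, by Lang's theorem. Thus $C(K_v)\neq\emptyset$ in all cases. As $C\subset X'$, this settles the non-critical places.

Suppose that $v\notin S$ is critical, with Frobenius element $g$. Let $\overline\varphi$ be the period of the reduction of $(X,C)$. If we had $\overline\varphi(\nu_mr)=0$ for a root $r$, then equivariance would give $\overline\varphi(\nu_mgr)=0$. As $r$ and $gr$ are linearly independent, the reduction would lie in $Z$. Hence $\overline\varphi\nu_m$ is regular and $X'\in\calM_\rho(\calO_v)$. By Lemma~\ref{good}.b), $X'$ is admissible at $v$.

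\step{Sixth}{The obstruction.}
Take $\calA\in\Br X$ and $\calA'\in\Br X'$ as in Lemma~\ref{transfer}. Choose points $Q_v\in C(K_v)$ for all $v$, in such a way that $(X,P,C,Q_v)\in\calW_v$ for $v\in S$. As $P$ is $K$-rational, the reciprocity law gives $\sum_v\inv_v\calA(P)=0$. Therefore,
\[\sum_v\inv_v\calA'(Q_v)=\sum_v\inv_v\calA(Q_v)=\sum_v\langle P,Q_v\rangle=\langle P,Q_{v_0}\rangle\neq0 .\]
By the fifth step, $\calA'$ is constant on each $X'(K_v)$. So the sum of its local invariants is non-zero at every adelic point of $X'$. This shows $X'\in\HC_\rho$.
\end{proof}

\begin{coro}\label{which}
For a global field $K$ and $\rho\colon\Gamma_K\to W(E_6)$, the following are equivalent.

\smallskip\noindent
{\rm i)} $\HC_\rho\neq\emptyset$.

\noindent
{\rm ii)} The order of $H^1(K,\Lambda)$ is divisible by three.

\noindent
{\rm iii)} $\rho$ is conjugate to the homomorphism $\Gamma_K\to W_0$ defined by three separable cubic field extensions of $K$, not necessarily distinct.

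\noindent
{\rm iv)} $\HC_\rho$ is Zariski dense in $\calM_\rho$.

\noindent
{\rm v)} $\HC_\rho$ is not thin in $\calM_\rho$ (with respect to separable covers).

\smallskip\noindent
In this case, the image of $\HC_\rho$ is Zariski dense in the coarse moduli scheme of cubic surfaces.
\end{coro}

\begin{proof}
Lemma~\ref{normal} shows that ii) and iii) are equivalent. Theorem~\ref{main} gives i)$\Rightarrow$ii), and v)$\Rightarrow$iv)$\Rightarrow$i) is clear, as is the last assertion.

For iii)$\Rightarrow$v), we use the argument of \cite[\S\S3.5--3.6]{Se}. It suffices to avoid the images of finitely many finite \'etale covers $Y_i\to M'$ of degrees at least two, for $M'\subset\calM_\rho$ open and dense and $Y_i$ geometrically integral. The geometric monodromy group of each cover contains an element without fixed points. By the Chebotarev theorem over finite fields, there are infinitely many $v$ such that some point of $M'(k_v)$ does not lift to $Y_i(k_v)$. Choose distinct such places $v_i$, of good reduction for all the data. The corresponding residue discs consist of admissible surfaces, by Lemma~\ref{good}.b). Theorem~\ref{main} gives a member of $\HC_\rho$ in all these discs, and it lifts to no $Y_i(K)$.
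\end{proof}

\begin{coro}\label{free}
Let $K$ be a global field, $\Sigma$ a finite set of places, and $U_\reg\subset\Pb^{19}$ the space of non-singular cubic surfaces in $\Pb^3$. Then $(X_v)_v\in\prod_{v\in\Sigma}U_\reg(K_v)$ is a limit of surfaces over $K$ with a Brauer-Manin obstruction to the Hasse principle if and only if each $X_v$ satisfies the following condition.

\smallskip\noindent
$(*)$ There is a marking of $X_v$ for which $\Gamma_{K_v}$ acts through $W_0$ and $X_v$ is admissible.
\end{coro}

\begin{proof}
The scheme of markings is finite \'etale over $U_\reg$. Together with Lemma~\ref{clopen}, this shows that $(*)$ is an open and closed condition on $U_\reg(K_v)$. It is therefore necessary, by Theorem~\ref{main} and Lemma~\ref{normal}.

Conversely, the markings in $(*)$ define three \'etale cubic algebras over each $K_v$. By approximating cubic polynomials, find separable cubic field extensions $L_1,L_2,L_3$ of $K$ having these completions. They define $\rho\colon\Gamma_K\to W_0$ with $\delta\neq0$. Changing a marking by an element of $W_0$ does not affect $\delta$, so we may regard $X_v$ as a point of $\Ad_v(\delta)\subset\calM_\rho(K_v)$. Theorem~\ref{main} gives $X\in\HC_\rho$ close to all the $X_v$. In suitable coordinates over $K_v$, its equation is close to that of $X_v$. We conclude by weak approximation on $\mathrm{GL}_4$.
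\end{proof}

\begin{ex}
Take $K=\bbQ$ and $\Sigma=\{\infty\}$. Complex conjugation acts on the lines of a real cubic surface as a product of $k$ reflections in orthogonal roots. The number $k\in\{0,\ldots,4\}$ determines the conjugacy class. The real locus is never empty, and it is disconnected exactly for $k=4$, see~\cite{Wa}. The classes meeting $W_0$ are those with $k\leq3$.

Thus, a real cubic surface is a limit of surfaces over $\bbQ$ with a Brauer-Manin obstruction to the Hasse principle if and only if its real locus is connected.
\end{ex}

\appendix
\section{The exceptional plane sections}

\begin{lem}\label{geom}
Fix $m\geq0$. Let $Z\subset\calP$ be the union of $\calP\setminus\calN$ and the set of those $(X,C)\in\calN$ for which $\varphi\nu_m$ kills two linearly independent roots. Then $Z$ is closed and $W_0$-invariant, and its fibres $Z_X\subset\Pb^3$ have the following properties.

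\smallskip\noindent
{\rm a)} There is an integer $d$ such that every geometric fibre $Z_X$, in any characteristic, lies on a surface of degree at most $d$.

\smallskip\noindent
{\rm b)} Over any field, $\dim Z_X\leq1$ for all $X$ in a dense open subset of $\calM$.
\end{lem}

\begin{proof}
A line bundle of degree zero on an integral curve is trivial if and only if it has a non-zero section. So $Z$ is closed, by semicontinuity. The invariance is clear.

\smallskip\noindent
a) We first show $Z_X\neq\Pb^3$. By Bertini's theorem and the injectivity of $\nu_m$, it suffices to see that $\Pic X$ injects into the Picard group of the generic plane section. The incidence variety $I\subset X\times\Pb^3$ is a $\Pb^2$-bundle over $X$, so $\Pic I=\Pic X\oplus\Pic\Pb^3$. The projection $I\to\Pb^3$ is flat, and its fibres are geometrically integral away from 27 lines. Hence every vertical divisor is a pull-back from $\Pb^3$, and the injectivity follows.

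Consequently, each point of $\calM$ has a neighbourhood over which some form vanishes on $Z$, without vanishing identically on any fibre of $\calP$. As $\calM$ is quasi-compact, the degrees may be bounded.

\smallskip\noindent
b) As $\dim\calM=4$, it suffices to show $\dim Z\le5$, over an algebraically closed field. The singular plane sections form the image of $\calX$ under the Gauss map. This is an irreducible closed set of dimension at most six, containing $\calP\setminus\calN$. It meets $\calN$, since the nodal cubic has regular periods. Thus $\dim(\calP\setminus\calN)\leq5$.

Let $\lambda,\lambda'\in R$ be linearly independent, and consider the locus in $\calN$ where the period kills both. Fix the $j$-invariant in $\Pb^1$, and thereby the curve $C$. By \ref{torelli}.b), a pair $(X,C)$ is determined by $\varphi|_R$, since $\varphi(e_1)$ may be normalized by a translation. Hence the corresponding part of our locus is the image of an open subset of $\Hom(R/\langle\lambda,\lambda'\rangle,\Pic^0C)$, which is four-dimensional. The whole locus is therefore of dimension at most five.
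\end{proof}

\section{An approximation lemma}

\begin{ttt}
The following is a well-known form of strong approximation away from codimension two. The proof is that of \cite[Lemma~1.1]{Wei}. We repeat it to make clear that it works over every global field.
\end{ttt}

\begin{lem}\label{sieve}
Let $Z\subset\Pb^N_K$ be closed and of codimension at least two. For every place $v$, let $\Omega_v\subset\Pb^N(K_v)$ be open and non-empty. Suppose that, for almost all $v$, the set $\Omega_v$ contains every point whose reduction lies outside the reduction of $Z$. Then some $K$-rational point lies in all the $\Omega_v$.
\end{lem}

\begin{proof}
Choose $x\in\Pb^N(K)\setminus Z$. The set $S$ of places with $x\notin\Omega_v$ is finite. The cone over $Z$ with vertex $x$ is a proper closed subset of $\Pb^N$. By weak approximation, there is a $K$-rational point $x'\neq x$ outside this cone that lies in $\Omega_v$ for all $v\in S$.

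The line $D$ through $x$ and $x'$ does not meet $Z$. Hence $D(K_v)\subset\Omega_v$ for almost all $v$. For every $v$, the open set $D(K_v)\cap\Omega_v$ contains $x$ or $x'$. Weak approximation on $D\cong\Pb^1$ finishes the proof.
\end{proof}

\end{document}
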